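\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Lnat}{$\mathrm L^\natural$}

\title{A Sybil-Proof and Pareto Optimal Multi-Asset AMM\\
and Implications for Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truthful, Pareto optimal auctions for budget-constrained bidders have so far relied on each bidder having a single private value. The same restriction runs through the recent theory of Sybil-proof automated market makers (AMMs), whose mechanisms trade one pair of assets. We remove it. In our market, traders spend a common numeraire on any number of assets, and each trader has a private value for every asset and a private budget. We give a deterministic \emph{ray clinching mechanism} under which one truthful order dominates every finite collection of orders with arbitrary values and budgets. The pools end on their curves, and no further trade among the traders and the pools is a Pareto improvement. Part of the pools' output is burned, which is known to be necessary even for two assets. The theorem covers any collection of two-asset pools against the numeraire, as well as weighted-product pools with a per-batch input limit. We extend it to two-sided batches in which traders tender only the asset they hold.

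The result carries over to classical auctions of heterogeneous divisible goods, where truthfulness and Pareto optimality are incompatible even with public budgets. If each budget can buy at most an $\eps$ fraction of any good at its reserve price, then withholding at most an $\eps$ fraction of each good yields a deterministic auction that is exactly truthful in values and budgets, Sybil-proof, and exactly Pareto optimal for the remaining supply.
\end{abstract}

\tableofcontents

\section{Introduction}

An automated market maker (AMM) is a smart contract that holds reserves and accepts any trade that keeps them on a public curve. Whoever orders the transactions in a block can profit by trading around other users' orders. To remove this opportunity, Chan, Wu, and Shi~\cite{CWS} proposed settling the orders of a block together, through a mechanism in which honesty is a dominant strategy. Since accounts cost nothing, honesty must also dominate bidding under many pseudonyms.

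\paragraph{The two-asset theory.}
For one pool with two assets, the problem is now well understood. Zhang et al.~\cite{ZLS} call a mechanism a \emph{dream} mechanism if it is both Sybil-robust incentive compatible and Pareto optimal. None exists if all of the pool's output must go to the traders~\cite{LSZ,Otter}, and two ways around this are known. Zhang et al.~\cite{ZLS} keep exact settlement, forbid budget overreports, and weaken Pareto optimality. Their mechanism generalizes the adaptive clinching auction~\cite{DLN}. The Otter mechanism of Shi et al.~\cite{Otter} attains the dream specification by \emph{burning} part of the output, that is, by diverting it to a community fund.

\paragraph{The multi-asset barrier.}
A real exchange lists many assets against a common numeraire. A trader who has a fixed sum to invest and likes several assets cannot treat the pools separately, because the best division of its budget depends on the other orders. Running a truthful mechanism in each pool therefore leaves it without a dominant strategy. The extension to multiple assets was posed as an open question in~\cite{CWS}.

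Neither two-asset technique answers it. Clinching needs one private value per bidder, so that the only decision is when to leave the clock. Otter treats the purchased asset as money and runs a VCG procurement auction for the numeraire. With several purchased assets and private exchange rates among them, no such money exists. The classical theory is discouraging too. For a fixed supply of two divisible goods and two additive bidders, no individually rational and truthful mechanism is Pareto optimal, even with public budgets and randomization~\cite{DHS}.

\subsection{Our Results and Contributions}

We show that burning suffices for any number of assets. Traders spend a numeraire $Y$ on assets $X_1,\dots,X_m$. A type consists of a value vector $V\in\R^m_{\ge0}$ and a budget $Q$, both private. As in~\cite{Otter,ZLS}, orders cannot be censored.

\begin{theorem}[A dream multi-asset AMM]\label{thm:main}
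For every admissible pool there is a deterministic mechanism with burning that is individually rational, Pareto optimal, and Sybil-robust incentive compatible. A deviating trader may submit any finite number of orders with arbitrary value vectors and arbitrary budgets. Every order is executed at prices no higher than the pool's final marginal prices.
\end{theorem}

Admissibility (Definition~\ref{def:admissible}) is a substitutes condition. It holds for any collection of two-asset pools against $Y$, whatever their convex curves. It also holds for weighted-product pools, such as those of Balancer, with a limit on the input per batch. For three equally weighted tokens the limit may be twice the pool's entire reserve of $Y$.

The price guarantee limits the burn. If a batch pays $B$ into a constant-product pool that holds $y_0$ units of $Y$, at most a $B/(y_0+B)$ fraction of that pool's output is burned.

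\paragraph{Connections to classical algorithmic game theory.}
A seller with fixed supplies can simulate a pool. This gives a positive counterpart to the impossibility theorems for private budgets~\cite{DLN} and for multi-dimensional values~\cite{DHS}.

\begin{theorem}[Heterogeneous goods with private budgets]\label{thm:fixed}
A seller has $c_k>0$ units of divisible good $k$ and values each unit at $r_k>0$. Bidders have private additive values and private budgets. Assume one of the following.
\begin{enumerate}
\item Every budget is at most $\eps\min_k r_kc_k$, where $0<\eps<1$. Put $\alpha=1-\eps$.
\item Every value for good $k$ is at most $Hr_k$, where $H\ge1$. Put $\alpha=1/(1+\ln H)$.
\end{enumerate}
Then there is a deterministic, individually rational, Sybil-robust incentive compatible auction with nonnegative payments and the following guarantees. Each bidder pays what it pays in a competitive equilibrium for supply $\alpha c$, and receives at least its bundle in that equilibrium. The outcome is Pareto optimal, for the bidders and the seller, in a market with some supply $c'$ satisfying $\alpha c\le c'\le c$.
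\end{theorem}

\paragraph{Techniques.}
VCG fixes an efficient allocation and derives payments from it. We fix the payments and derive the allocation. The mechanism computes a market equilibrium with prices $p$ and charges every order its equilibrium spending. It then removes one order at a time and raises a price floor along the ray from $0$ to $p$. The removed order supplies the money that the market lacks at each floor, and buys at the floor price.

The analysis rests on two lemmas. The \emph{menu lemma} shows that this rule gives a trader its best choice from a menu that depends only on the other orders. Its content is that a certain integral transform turns substitutability in logarithmic prices into convexity in ordinary prices. The \emph{merging lemma} shows that a group of orders receives, in every asset, at most what one order with the same spending would receive. Applied to one trader's pseudonyms it gives Sybil-proofness. Applied to the whole batch it gives feasibility.

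\paragraph{Two-sided batches and limitations.}
Section~\ref{sec:two} adds sellers of each $X_k$ and matches them with buyers at the spot price. There we assume that a trader can tender only the asset it holds, which escrow enforces. This is a smaller strategy space than that of~\cite{Otter,ZLS}, who also allow opposite-direction pseudonyms. Against those we prove only that no risk-free profit is possible. We do not treat multi-hop routes. Our allocation is a one-dimensional integral of solutions to convex programs, and we do not give an exact polynomial-time algorithm for it.

\subsection{Additional Related Work}

\paragraph{AMM mechanism design.}
The mechanisms of~\cite{CWS,LSZ,Otter,ZLS,ZXS} all concern two assets. Otter is closest to ours, and we adopt its burning model. For $m=1$ our allocation is the area under the residual demand for $Y$, which is the Vickrey compensation on which Otter is built. Spot-price matching through an extended cost curve is taken from this line of work, in the form given in~\cite{ZLS}.

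\paragraph{Auctions with budgets.}
Adaptive clinching is immune to budget underreports~\cite{BCMX} and to budget splitting~\cite{ZLS}. With public budgets and single-dimensional values it extends to matching and polymatroid constraints~\cite{FLSS,GMP}. For multi-dimensional values, randomized mechanisms approximate the liquid welfare~\cite{FLP}. Crediting a bidder along a price path is Ausubel's idea~\cite{Aus04,Aus06}. His heterogeneous-goods auction credits quantities and assumes quasilinear bidders. Ours credits money, and the choice of a ray as the path matters.

\paragraph{Market equilibria and Sybil-proofness.}
Our equilibrium solves a variant of Shmyrev's program, whose dual in logarithmic prices is standard~\cite{Shm,CDG}. Quasilinear Fisher markets and Arctic auctions use the same bidder model~\cite{FGL,BKL,GLV}. They select the equilibrium allocation, which can be manipulated. Cole, Gkatzelis, and Goel~\cite{CGG} obtain truthful approximations of Fisher equilibria by discarding goods, including one that is nearly exact in large markets with equal incomes. Their agents have public weights and no use for money. In quasilinear markets, substitutes conditions are known to make VCG false-name-proof~\cite{YSM,AM}. We use the convexity notion of Murota~\cite{Mur} and the lattice arguments of Topkis~\cite{Top}.

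\section{Definitions}

Vector inequalities, $\vee$, $\wedge$, $\exp$, and $\ln$ are coordinatewise. We write $\one$ for the all-ones vector, $|b|=\sum_kb_k$, and $\|\cdot\|$ for the Euclidean norm. A convex function $f$ has subdifferential $\partial f$ and conjugate $f^*$.

\subsection{Pools and Cost Functions}

A \emph{pool} is described by the amount $C(z)$ of $Y$ it must receive to release the bundle $z\in\R^m_{\ge0}$. The function $C$ is convex and lower semicontinuous, has $C(0)=0$, and equals $+\infty$ on unavailable bundles. There are \emph{spot prices} $p^0\in\R^m_{>0}$ such that $C(z)-p^0\cdot z$ is nondecreasing. We assume that
\[
 S(p):=\sup_{z\ge0}\{p\cdot z-C(z)\}
\]
is finite for all $p$, as it is when reserves are finite. We call $p$ a \emph{marginal price} at $z$ if $z$ attains this supremum. Several pools side by side form one pool, whose cost is that of the cheapest way to split $z$ among them.

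The \emph{spending potential} of the pool is the following function of logarithmic prices:
\begin{equation}\label{eq:G}
 G(w):=S(e^w)-\int_0^\infty S(e^{w-s\one})\dif s .
\end{equation}
Put $w^0=\ln p^0$. Nothing is gained by buying an asset valued at or below its spot price, so $S(p)=S(p\vee p^0)$ and $S(p^0)=0$. Hence the integral has bounded range, $G$ is continuous, and
\begin{equation}\label{eq:flat}
 G(w)=G(w\vee w^0),\qquad G(w^0)=0 .
\end{equation}
When each asset has its own pool, $\partial_kG(w)$ is the amount of $Y$ that moves pool $k$ to marginal price $e^{w_k}$; see Section~\ref{sec:pools}.

\begin{definition}[Admissible pool]\label{def:admissible}
A continuous $f:\R^m\to\R$ is \emph{\Lnat-convex} if $\tilde f(t,w):=f(w-t\one)$ is submodular on $\R^{m+1}$. A pool is \emph{admissible} if $G$ is \Lnat-convex.
\end{definition}

\subsection{Mechanism, Strategy Space, and Utility}

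A batch is a finite set $N$ of orders $(v_i,q_i)\in\R^m_{\ge0}\times\R_{\ge0}$. A mechanism gives order $i$ a bundle $x_i\ge0$, charges it $y_i\in[0,q_i]$, and withdraws a bundle $z$ from the pool. The outcome is \emph{feasible} if
\[
 \sum_iy_i=C(z)\qquad\text{and}\qquad d:=z-\sum_ix_i\ge0 .
\]
The bundle $d$ is burned.

A trader of type $(V,Q)$ may submit any finite set of orders. If these receive $x$ and pay $y$ in total, its utility is $V\cdot x-y$ when $y\le Q$, and $-\infty$ otherwise. The truthful strategy is the single order $(V,Q)$. Our mechanism ignores the sequence of the orders, so a block builder has no additional strategies.

\subsection{Desired Properties}

A mechanism is \emph{Sybil-robust incentive compatible} if the truthful strategy maximizes the utility of every type against every fixed set of other orders. It is \emph{individually rational} if truthful utility is nonnegative.

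A feasible outcome of a truthful batch is \emph{Pareto optimal} if there are no bundles $x_i'\ge0$, payments $y_i'\le q_i$ (possibly negative), and withdrawal $z'$ with
\[
 \sum_ix_i'+d\le z',\qquad \sum_iy_i'\ge C(z')
\]
that make all traders weakly better off and one strictly better off. Thus the community keeps $d$, while the traders may jointly trade with each other, buy from the pool, and sell back to it.

The \emph{bang per buck} of an order $(v,q)$ at prices $p>0$ is $\rho=\max\{1,\max_kv_k/p_k\}$. The order is \emph{satisfied at $p$} by $(x,y)$ if $x_k>0$ only when $v_k=\rho p_k$, and $y=q$ whenever $\rho>1$. This does not require $y=p\cdot x$.

\begin{fact}\label{fact:sat}
If $(v,q)$ is satisfied at $p$ by $(x,y)$, then for all $x'\ge0$ and $y'\le q$,
\begin{equation}\label{eq:sat}
 (v\cdot x'-y')-(v\cdot x-y)\le\rho\,\bigl[(p\cdot x'-y')-(p\cdot x-y)\bigr].
\end{equation}
A feasible outcome is Pareto optimal if all orders are satisfied at a common marginal price $p$ at $z$.
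\end{fact}

\begin{proof}
We have $v\cdot x'+(q-y')\le\rho\,(p\cdot x'+q-y')$, with equality for $(x,y)$. This gives \eqref{eq:sat}. By \eqref{eq:sat}, a Pareto improvement has $\sum_i(p\cdot x_i'-y_i')>\sum_i(p\cdot x_i-y_i)$. Adding $p\cdot d$ gives $p\cdot z'-C(z')>p\cdot z-C(z)=S(p)$, which is impossible.
\end{proof}

\section{The One-Sided Ray Clinching Mechanism}\label{sec:mech}

Fix an admissible pool. Lemma~\ref{lem:exist} shows that the objects defined here exist.

\subsection{Spending Equilibrium}

Order $i$ can choose any spending vector in
$\Delta_i=\{b\ge0:|b|\le q_i,\ b_k=0\text{ if }v_{ik}=0\}$. Define
\[
 g_i(w):=\max_{b\in\Delta_i}\sum_{k:\,v_{ik}>0}b_k(\ln v_{ik}-w_k).
\]
The set of maximizers is $-\partial g_i(w)$. It consists of the vectors that spend only on assets with $v_{ik}=\rho e^{w_k}$, and that exhaust the budget if $\rho>1$. Give the pool the index $0$, put $g_0=G$, and for $J\subseteq N$ let
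\[
 L_J:=g_0+\sum_{j\in J}g_j .
\]

A \emph{spending equilibrium} consists of $w^*\ge w^0$ and vectors $b_i\in-\partial g_i(w^*)$ with $B:=\sum_ib_i\in\partial G(w^*)$. We write $p=e^{w^*}$ and $b_A=\sum_{i\in A}b_i$. The \emph{flows} of the equilibrium are $\gamma_0^*=B$ and $\gamma_i^*=-b_i$.

\subsection{Price Floors}

A \emph{floor equilibrium} for the orders in $J$ and the floor $a\in\R^m$ consists of $w\ge a$ and flows $\gamma_j\in\partial g_j(w)$, for $j\in J\cup\{0\}$, such that
\[
 \eta:=\sum_j\gamma_j\ge0,\qquad \eta_k=0\ \text{ whenever }w_k>a_k .
\]
The \emph{gap} $\eta_k$ is the outside money needed to hold asset $k$ at its floor.

For $A\subseteq N$ and $s\ge0$, consider the floor equilibria for $J=N\setminus A$ and $a=w^*-s\one$. Select the flow vector that is closest in Euclidean distance to $(\gamma_j^*)_{j\in J\cup\{0\}}$, and call its gap $\eta^A(s)$. In particular $\eta^A(0)=b_A$. Define the bundle
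\begin{equation}\label{eq:x}
 x^A_k:=\frac1{p_k}\Bigl(b_{Ak}+\int_0^\infty e^s\,\eta^A_k(s)\dif s\Bigr).
\end{equation}
To interpret it, let $s$ fall to $0$, so that the floor prices $e^{-s}p$ rise to $p$. Integration by parts shows that \eqref{eq:x} is the quantity obtained by spending each increment of the gap at the current floor price.

\subsection{Allocation and Settlement}

\begin{enumerate}
\item Compute a spending equilibrium.
\item Charge order $i$ the amount $y_i=|b_i|$ and give it $x_i=x^{\{i\}}$.
\item Withdraw $z=x^N$ from the pool and burn $z-\sum_ix_i$.
\end{enumerate}
For definiteness, step~1 takes $w^*$ and the matrix $(b_i)$ of least norm. The results of Section~\ref{sec:proofs} hold for every choice in step~1.

\paragraph{Example.}
Take two constant-product pools with unit reserves, so that each absorbs $\sqrt r-1$ on the way to price $r$. Order~1 is $((10,0),1)$ and order~2 is $((10,10),1)$. In equilibrium $p=(4,4)$, and order $i$ spends its budget on $X_i$. Without order~1, at a common floor $r\in[9/4,4]$, order~2 moves $2-\sqrt r$ to $X_1$ and leaves a gap of $2\sqrt r-3$ there. Below $9/4$ there is no gap. So order~1 receives $\int_{9/4}^4r^{-3/2}\dif r=1/3$ units of $X_1$. Order~2 faces no competition for $X_2$ and receives $1/2$. The pools release $(1/2,1/2)$, and $1/6$ of a unit of $X_1$ is burned.

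\section{Proofs for the One-Sided Ray Clinching Mechanism}\label{sec:proofs}

We first prove the menu lemma for abstract potentials and verify admissibility for standard pools. We then analyze a single run, and derive feasibility, efficiency, and incentives from that analysis.

\subsection{Abstract Potentials}

The following properties are standard~\cite{Mur,Top}.

\begin{fact}\label{fact:L}
\begin{enumerate}
\item An \Lnat-convex $f$ is convex. If it is smooth, then $\partial_{jk}f\le0$ for $j\ne k$, and $\sum_j\partial_{jk}f\ge0$ for all $k$.
\item A continuously differentiable $f$ is \Lnat-convex if and only if, for all $k$ and $\tau\ge0$,
\begin{equation}\label{eq:star}
 w'\le w+\tau\one\ \text{ and }\ w'_k=w_k+\tau
 \quad\Longrightarrow\quad\partial_kf(w')\ge\partial_kf(w).
\end{equation}
\item Sums of \Lnat-convex functions are \Lnat-convex. If $f$ is \Lnat-convex, then so are
\[
 a\mapsto\min_{w\ge a}f(w)\quad\text{and}\quad
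 w\mapsto\min_u\Bigl\{f(u)+\gamma\cdot(w-u)+\frac{\|w-u\|^2}{2\eps}\Bigr\},
\]
provided the minima are attained.
\item Each $g_i$ is \Lnat-convex.
\end{enumerate}
\end{fact}

\begin{proof}
In item~1, the inequalities say that the mixed partial derivatives of $\tilde f$ are nonpositive. They make the Hessian of $f$ diagonally dominant with nonnegative diagonal, hence positive semidefinite. Mollification preserves submodularity of $\tilde f$, so convexity follows in general. Condition \eqref{eq:star} says that $\partial\tilde f/\partial w_k$ is nonincreasing in all other coordinates, including $t$. This proves item~2.

The two functions in item~3 are finite and convex, hence continuous. Their lifts are $\min_{u\ge a}\tilde f(t,u)$ and $\min_u\{\tilde f(t,u)+\gamma\cdot(w-u)+\|w-u\|^2/(2\eps)\}$. Each is a partial minimum of a submodular function over a sublattice. Taking the meet and join of two minimizers shows that it is submodular.

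Finally, $\tilde g_i=q_it+q_ih$ with $h(t,w)=\max\{-t,\max_k(\ln v_{ik}-w_k)\}$. At the meet of two points $h$ equals the larger of its two values, and at their join it is at most the smaller.
\end{proof}

A \emph{potential} is an \Lnat-convex function satisfying \eqref{eq:flat}. It is convex and is constant in each coordinate below $w_k^0$, so it is nondecreasing and nonnegative. For a potential $f$ and $p\in\R^m_{>0}$, define
\[
 (\T f)(p):=f(\ln p)+\int_0^\infty e^sf(\ln p-s\one)\dif s .
\]
This transform inverts \eqref{eq:G}. Indeed, let $I(s)=\int_s^\infty S(e^{-t}p)\dif t$. Then $e^sG(\ln p-s\one)=-(e^sI(s))'$, so
\begin{equation}\label{eq:invert}
 (\T G)(p)=\bigl(S(p)-I(0)\bigr)+I(0)=S(p).
\end{equation}

\begin{lemma}[Menu lemma]\label{lem:menu}
Let $f$ be a potential. Then $\T f$ is convex on $\R^m_{>0}$. Moreover, let $p=e^w$, let $b\in\partial f(w)$, let $\eta(s)\in\partial f(w-s\one)$ be measurable in $s$, and put $x_k=\bigl(b_k+\int_0^\infty e^s\eta_k(s)\dif s\bigr)/p_k$. Then
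\[
 p'\cdot x-|b|\le(\T f)(p')\quad\text{for all }p'\in\R^m_{>0},
 \qquad\text{with equality at }p'=p .
\]
\end{lemma}

\begin{proof}
For convexity, first let $f$ be smooth, \Lnat-convex, and zero on some lower orthant. Put $\phi(w)=(\T f)(e^w)$ and $D=\sum_j\partial_j$. Integration by parts gives $\int_0^\infty e^s(Df)(w-s\one)\dif s=\phi(w)$, and therefore
\[
 D\phi-\phi=Df .
\]
Consider the symmetric matrix with entries $p_jp_k\,\partial_{jk}(\T f)=\partial_{jk}\phi-\delta_{jk}\partial_k\phi$. By Fact~\ref{fact:L}(1), its off-diagonal entries are nonpositive, and row $k$ sums to
\[
 \partial_k(D\phi-\phi)=\sum_j\partial_{jk}f\ge0 .
\]
The matrix is thus positive semidefinite, and $\T f$ is convex. A general potential is a locally uniform limit of such functions, obtained from compactly supported mollifiers. For fixed $p$ the ranges of integration stay bounded, so the transforms converge pointwise and the limit is convex.

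Next, apply the subgradient inequalities at $w$ and at each $w-s\one$, with displacement $\ln p'-\ln p$. They give
\[
 (\T f)(p')-(\T f)(p)\ge\sum_kp_kx_k\ln(p'_k/p_k).
\]
The right side vanishes at $p'=p$ and has gradient $x$ there. So the directional derivative of $\T f$ at $p$ in any direction $u$ is at least $u\cdot x$. Since $\T f$ is convex,
\begin{equation}\label{eq:subgrad}
 (\T f)(p')\ge(\T f)(p)+(p'-p)\cdot x .
\end{equation}
Finally, the convex function $s\mapsto f(w-s\one)$ has derivative $-|\eta(s)|$ almost everywhere and vanishes for large $s$. Integration by parts gives $\int_0^\infty e^s|\eta(s)|\dif s=(\T f)(p)$, that is, $p\cdot x-|b|=(\T f)(p)$. Substitute this into \eqref{eq:subgrad}.
\end{proof}

\subsection{Standard Pools Are Admissible}\label{sec:pools}

A \emph{weighted-product pool} has reserves $r_0$ of $Y$ and $r_k$ of $X_k$, and positive weights $\omega_0,\dots,\omega_m$ summing to one. It keeps $\prod_kr_k^{\omega_k}$ constant. An \emph{input limit} $\kappa>0$ makes bundles costing more than $\kappa$ unavailable.

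\begin{proposition}\label{prop:pools}
The following are admissible:
\begin{enumerate}
\item every pool with $m=1$;
\item every weighted-product pool with an input limit $\kappa$ such that $\kappa/(r_0+\kappa)\le\omega_j+\omega_k$ for all distinct $j,k\ge1$;
\item every finite collection of admissible pools, each carrying $Y$ and some of the assets.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=1$, the function $G$ is locally Lipschitz. Almost everywhere, with $p=e^w$, we have $G'(w)=pS'(p)-S(p)=C(S'(p))$, which is nondecreasing. So $G$ is convex, and a convex function of $w-t$ is submodular. For item~3, the functions $S$ add, hence so do the functions $G$.

For item~2, put $\beta_k=\omega_k/\omega_0$, $\ell_k=-\ln(1-z_k/r_k)$, and $\theta=\sum_k\beta_k\ell_k$. Then $C=r_0(e^\theta-1)$ on the set $\theta\le\bar\theta:=\ln(1+\kappa/r_0)$. This function is strictly convex, with $\partial_kC=p_k^0e^{\theta+\ell_k}$ and $p_k^0=r_0\beta_k/r_k$. Write $\xi=w-w^0$ and define
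\[
 \Theta(\xi,t)=\sum_j\beta_j(\xi_j-t)^+,\qquad
 h(\xi)=\min\bigl\{t:\Theta(\xi,t)\le\min\{t,\bar\theta\}\bigr\}.
\]
The function $h$ is piecewise linear and nondecreasing, and $h(\xi+\tau\one)\le h(\xi)+\tau$ for $\tau\ge0$.

The unique optimal bundle $z(p)$ at $p=e^w$ has $\ell_k=(\xi_k-h)^+$. To check the optimality conditions, put $\mu=e^{h-\theta}\ge1$. Then $p_k\le\mu\,\partial_kC$, with equality if $z_k>0$, and $\mu=1$ unless $\theta=\bar\theta$. Hence $S$ is continuously differentiable, with $\nabla S=z(p)$.

At prices $e^{-s}p$ the optimum has $\ell=(\xi-t\one)^+$, where $t=s+h(\xi-s\one)$ rises continuously from $h(\xi)$ to $\infty$. Along this ray the bundle is locally constant wherever $\mu>1$. So whenever $z_k$ moves, its price equals $\partial_kC$. Differentiating \eqref{eq:G}, integrating by parts, and using $\partial_kC\dif z_k=r_0\beta_ke^\theta\dif\ell_k$, we get
\[
 \partial_kG(w)=\int_{\lambda=0}^1\lambda p_k\dif z_k(\lambda p)
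 =r_0\beta_k\int_{h(\xi)}^{\max\{h(\xi),\,\xi_k\}}e^{\Theta(\xi,t)}\dif t .
\]
The middle expression shows that $\partial_kG$ is nondecreasing in the direction $\one$. To obtain \eqref{eq:star}, it remains to show that it is nonincreasing in $\xi_j$ for $j\ne k$.

It is locally Lipschitz, and its derivative in $\xi_j$ vanishes almost everywhere outside the region $\xi_j,\xi_k>h$. In that region, $\partial h/\partial\xi_j$ is $\beta_j/(1+\sum_{l\in K}\beta_l)$ or $\beta_j/\sum_{l\in K}\beta_l$ for some set $K$ of assets. Both are at least $\beta_j\omega_0$. Also $-\partial_t\Theta\ge\beta_j+\beta_k$ for $t<\min\{\xi_j,\xi_k\}$. The derivative is therefore
\[
 r_0\beta_k\Bigl(\beta_j\int_h^{\min\{\xi_j,\xi_k\}}e^{\Theta(\xi,t)}\dif t-e^\theta\frac{\partial h}{\partial\xi_j}\Bigr)
 \le r_0\beta_j\beta_k\,\omega_0e^\theta\Bigl(\frac{1-e^{-\theta}}{\omega_j+\omega_k}-1\Bigr).
\]
This is nonpositive because $1-e^{-\theta}\le\kappa/(r_0+\kappa)$.
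\end{proof}

\subsection{Single-Run Structure}

For a set $J$ of orders, define the \emph{residual potential}
\[
 R_J(a):=\min_{w\ge a}L_J(w)-\min_wL_J(w).
\]
It depends only on the pool and on the orders in $J$. Note that $R_\varnothing=G$.

\begin{lemma}[Equilibria and residual potentials]\label{lem:exist}
\begin{enumerate}
\item Spending equilibria exist. They are the pairs of a minimizer $w^*\ge w^0$ of $L_N$ and a maximizer over $\prod_i\Delta_i$ of the concave function
\begin{equation}\label{eq:shm}
 \sum_{i,k:\,v_{ik}>0}b_{ik}\ln v_{ik}-G^*\Bigl(\sum_ib_i\Bigr).
\end{equation}
\item Floor equilibria exist for all $J$ and $a$. Their flow vectors are the minimizers of
\begin{equation}\label{eq:dual}
 E(\gamma):=\sum_j\bigl(g_j^*(\gamma_j)-a\cdot\gamma_j\bigr)
 \quad\text{subject to}\quad\sum_j\gamma_j\ge0,
\end{equation}
and so form a closed convex set.
\item $R_J$ is a potential, and every floor equilibrium has $\eta\in\partial R_J(a)$.
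\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, and since the orders' functions $g_j$ are nonincreasing, $L_J(w\vee w^0)\le L_J(w)$. Also $L_J$ is nondecreasing in $w_k$ once $e^{w_k}$ exceeds all reported values. So both minima in the definition of $R_J$ are attained at points $w\ge w^0$, and $R_J$ satisfies \eqref{eq:flat}. By Fact~\ref{fact:L} it is a potential.

The first-order conditions for minimizing $L_J$ over $w\ge a$ are the conditions for a floor equilibrium, so one exists. For any $w\ge a$ and any $\gamma$ with $\eta=\sum_j\gamma_j\ge0$,
\begin{equation}\label{eq:fenchel}
 E(\gamma)+L_J(w)=\sum_j\bigl[g_j^*(\gamma_j)+g_j(w)-w\cdot\gamma_j\bigr]+(w-a)\cdot\eta .
\end{equation}
All terms on the right are nonnegative, and they all vanish exactly at a floor equilibrium. This proves item~2. The same argument with unconstrained $w$ and $\eta=0$ proves item~1.

Finally, a floor equilibrium has $\eta\in\partial L_J(w)$. For $w'\ge a'$ this gives
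\[
 L_J(w')\ge L_J(w)+\eta\cdot(w'-w)\ge L_J(w)+\eta\cdot(a'-a).
\]
Hence $R_J(a')\ge R_J(a)+\eta\cdot(a'-a)$.
\end{proof}

Linear traders are often indifferent between assets in equilibrium, and scaling all prices preserves their indifference. Ties therefore cannot be assumed away. The closest-flow rule resolves them consistently for different sets $A$.

\begin{lemma}[Merging lemma]\label{lem:merge}
For every $A\subseteq N$, the gap $\eta^A(s)$ is nonincreasing in $s$. For $i\in A$,
\begin{equation}\label{eq:drop}
 \eta^{\{i\}}_k(s)\le\Bigl(b_{ik}-\bigl(b_{Ak}-\eta_k^A(s)\bigr)\Bigr)^+ .
\end{equation}
Consequently $\sum_{i\in A}x_i\le x^A$.
\end{lemma}

\begin{proof}
We prove the first two claims in a smoothed market and pass to the limit.

\emph{Smoothing.} For $\eps>0$ and $j\in N\cup\{0\}$, let
\[
 g_j^\eps(w)=\min_u\Bigl\{g_j(u)+\gamma_j^*\cdot(w-u)+\frac{\|w-u\|^2}{2\eps}\Bigr\}.
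\]
This function is \Lnat-convex and has conjugate $g_j^*(\gamma)+\frac\eps2\|\gamma-\gamma_j^*\|^2$. The conjugate is strongly convex, so $g_j^\eps$ is continuously differentiable. Since $w^*\in\partial g_j^*(\gamma_j^*)$, we have $\nabla g_j^\eps(w^*)=\gamma_j^*$. For an order $j$, the gradient lies in the domain $-\Delta_j$ of $g_j^*$, so $\nabla g_j^\eps\le0$.

\emph{The least floor equilibrium.} Let $J=N\setminus A$, let $L_J^\eps=g_0^\eps+\sum_{j\in J}g_j^\eps$, and put
\[
 F^A(s)=\{w\ge w^*-s\one:\ \nabla L^\eps_J(w)\ge0\}.
\]
This set contains $w^*$, because $\nabla L_J^\eps(w^*)=b_A$. It is closed and bounded below. By \eqref{eq:star} with $\tau=0$, it is closed under $\wedge$. So it has a least element $u^A(s)$. Put $\eta^{A,\eps}(s)=\nabla L_J^\eps(u^A(s))$.

If $\eta_k^{A,\eps}(s)>0$, then $u_k^A(s)=w_k^*-s$. Otherwise we could lower coordinate $k$ slightly and stay in $F^A(s)$: the $k$th partial derivative remains positive, and by \eqref{eq:star} the others do not fall. Thus $u^A(s)$ and the flows $\gamma_j^\eps=\nabla g_j^\eps(u^A(s))$ form a floor equilibrium of the smoothed market.

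\emph{The limit.} By \eqref{eq:fenchel} for the smoothed functions, $\gamma^\eps$ minimizes $E(\gamma)+\frac\eps2\|\gamma-\gamma^*\|^2$ under the constraint in \eqref{eq:dual}. Let $\gamma^\circ$ be the flow vector selected by the mechanism. Comparing $\gamma^\eps$ with $\gamma^\circ$ gives
\[
 \|\gamma^\eps-\gamma^*\|\le\|\gamma^\circ-\gamma^*\|,\qquad
 E(\gamma^\eps)\le E(\gamma^\circ)+\tfrac\eps2\|\gamma^\circ-\gamma^*\|^2 .
\]
By lower semicontinuity, every limit point as $\eps\to0$ solves \eqref{eq:dual} and is at least as close to $\gamma^*$ as $\gamma^\circ$ is. It therefore equals $\gamma^\circ$. So $\eta^{A,\eps}(s)\to\eta^A(s)$ for all $A$ and $s$.

\emph{Monotonicity.} Let $\tau=s'-s>0$. By \eqref{eq:star}, $u^A(s')+\tau\one\in F^A(s)$, so $u^A(s)\le u^A(s')+\tau\one$. If $\eta_k^{A,\eps}(s')>0$, the right side is at the floor $w_k^*-s$ in coordinate $k$, so equality holds there. Then \eqref{eq:star} gives $\eta_k^{A,\eps}(s)\ge\eta_k^{A,\eps}(s')$.

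\emph{Comparison.} Fix $s$ and suppose $\eta_k^{\{i\},\eps}(s)>0$. Then $u:=u^{\{i\}}(s)$ has $u_k=w_k^*-s$. Since the orders have nonpositive gradients, $F^{\{i\}}(s)\subseteq F^A(s)$. Hence $u^A(s)\le u$, with equality in coordinate $k$, and \eqref{eq:star} gives
\[
 \partial_kL_J^\eps(u)\le\eta_k^{A,\eps}(s).
\]
Also $w^*\le u+s\one$, with equality in coordinate $k$. So for $j\in A\setminus\{i\}$, \eqref{eq:star} gives
\[
 \partial_kg_j^\eps(u)\le\partial_kg_j^\eps(w^*)=-b_{jk}.
\]
Adding these inequalities yields $\eta_k^{\{i\},\eps}(s)\le\eta_k^{A,\eps}(s)-b_{Ak}+b_{ik}$. This proves \eqref{eq:drop} for every $\eps$, and hence in the limit.

Finally, monotonicity puts $\delta=b_{Ak}-\eta_k^A(s)$ in $[0,b_{Ak}]$. Therefore
\[
 \sum_{i\in A}\eta_k^{\{i\}}(s)\le\sum_{i\in A}(b_{ik}-\delta)^+\le b_{Ak}-\delta=\eta^A_k(s).
\]
The last claim now follows from \eqref{eq:x}.
\end{proof}

Monotonicity makes the gaps measurable. By Lemma~\ref{lem:exist}(3), $\eta_k^A(s)=0$ once $e^{-s}p_k<p_k^0$, so \eqref{eq:x} is finite. The menu lemma applies with $f=R_{N\setminus A}$ and gives
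\begin{equation}\label{eq:key}
 p'\cdot x^A-\sum_{i\in A}y_i\le(\T R_{N\setminus A})(p')
 \quad\text{for all }p'>0,\text{ with equality at }p'=p .
\end{equation}

\subsection{Feasibility and Efficiency}

\begin{theorem}\label{thm:feasible}
The outcome of every batch is feasible, $p$ is a marginal price at $z$, and every order is satisfied at $p$. Truthful outcomes are therefore Pareto optimal. Moreover, $x_{ik}\ge b_{ik}/p_k$ and $p^0\cdot x_i\le y_i$ for every order $i$.
\end{theorem}

\begin{proof}
The merging lemma with $A=N$ gives $\sum_ix_i\le z$. By \eqref{eq:invert}, $\T R_\varnothing=S$. So \eqref{eq:key} with $A=N$ says that $p'\cdot z-S(p')$ has a local maximum at $p$, of value $\sum_iy_i$. By concavity this maximum is global over $\R^m$. Since $C=S^*$, we get
\[
 C(z)=\sum_iy_i=p\cdot z-S(p).
\]
This proves feasibility and shows that $p$ is a marginal price at $z$.

Since $0\le\eta^{\{i\}}(s)\le b_i$, we have $x_{ik}\ge b_{ik}/p_k$, and $x_{ik}>0$ only if $b_{ik}>0$. As $b_i\in-\partial g_i(w^*)$, the order is satisfied at $p$, and Fact~\ref{fact:sat} gives Pareto optimality. The last inequality is \eqref{eq:key} with $A=\{i\}$ and $p'=p^0$, where the transform vanishes.
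\end{proof}

If each asset has its own pool, the menu lemma applies to each coordinate separately and gives $C_k(z_k)=B_k$. Consider a constant-product pool with reserves $(x_0,y_0)$ and $B_k>0$. Then $z_k=x_0B_k/(y_0+B_k)$ and $p_k=(y_0+B_k)^2/(x_0y_0)$. The traders receive at least $B_k/p_k=z_ky_0/(y_0+B_k)$, which is the bound on burning stated in the introduction.

\subsection{Sybil-Robust Incentive Compatibility}

\begin{theorem}\label{thm:ic}
The ray clinching mechanism is Sybil-robust incentive compatible and individually rational.
\end{theorem}

\begin{proof}
Fix a type $(V,Q)$ and the set $J$ of other traders' orders. Let the truthful run have prices $p$ and give the trader $(x,y)$. The equality in \eqref{eq:key} reads
\[
 p\cdot x-y=(\T R_J)(p).
\]
Suppose the trader instead submits a set $A$ of orders, which receive $x'$ and pay $y'$ in total. We may assume $y'\le Q$. In this second run, the merging lemma gives $x'\le x^A$. Evaluate \eqref{eq:key} for the second run at the prices $p$ of the \emph{first} run. The orders outside $A$ are still those of $J$, so
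\[
 p\cdot x'-y'\le p\cdot x^A-y'\le(\T R_J)(p)=p\cdot x-y .
\]
The truthful order is satisfied at $p$, so \eqref{eq:sat} gives $V\cdot x'-y'\le V\cdot x-y$. Since $\T R_J\ge0$, the same step with $(x',y')=(0,0)$ gives individual rationality.
\end{proof}

Theorems~\ref{thm:feasible} and~\ref{thm:ic} together prove Theorem~\ref{thm:main}.

\section{The Two-Sided Ray Clinching Mechanism}\label{sec:two}

Now let each $X_k$ have one two-asset pool against $Y$, as in~\cite[Definition~2.1]{ZLS}. Its reserve curve is a decreasing convex bijection of $(0,\infty)$, differentiable at the initial state with slope $-p_k^0$. Let $C_k$ be the cost in $Y$ of withdrawing $X_k$, and let $C_k^{\rm rev}$ be the cost in $X_k$ of withdrawing $Y$.

\subsection{Buyers and Sellers}

\emph{Buyers} are the traders considered so far. A \emph{seller} holds a private amount of one asset $X_k$ and has a private value $U>0$ per unit. Its utility is the $Y$ it receives minus $U$ times the amount it sells, or $-\infty$ if it sells more than it holds. After division by $U$, this is a one-sided trader with numeraire $X_k$ and value $1/U$. It is \emph{satisfied} at a price $P$ if it sells everything when $U<P$ and nothing when $U>P$.

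Each trader may submit any finite set of orders, with arbitrary values and budgets, that tender the asset it holds. A sell order is \emph{eligible} if its reported value is below $p_k^0$. Other sell orders do not trade. Let $D_k$ be the total budget of the eligible sell orders for $X_k$.

\subsection{Allocation and Settlement}

Following~\cite{ZLS}, prepend a linear piece at the spot price to each cost curve:
\begin{align*}
 \widetilde C_{k,D}(z)&=p_k^0\min\{z,D\}+C_k\bigl((z-D)^+\bigr),\\
 \widetilde C^{\rm rev}_{k,M}(z)&=\min\{z/p_k^0,M\}+C_k^{\rm rev}\bigl((z-p_k^0M)^+\bigr).
\end{align*}
\begin{enumerate}
\item Run the one-sided mechanism for the buyers on the pools $\widetilde C_{k,D_k}$, using the least-norm spending matrix. Put $M_k=\min\{D_k,B_k/p_k^0\}$.
\item If $M_k=D_k$, fill every eligible sell order for $X_k$ at price $p_k^0$. Otherwise run the one-sided mechanism for these orders on $\widetilde C^{\rm rev}_{k,M_k}$.
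\item Match $M_k$ units of $X_k$ internally at $p_k^0$, and send the remaining trade to pool $k$.
\end{enumerate}

\section{Proofs for the Two-Sided Ray Clinching Mechanism}

A new concern is that a seller might attract buyers from other assets by changing $D_k$. The least-norm rule prevents this.

\begin{lemma}[Spot demand does not depend on the sellers]\label{lem:spot}
Fix all orders except the sell orders for $X_k$. There is a number $\bar M$ such that $M_k=\min\{D_k,\bar M\}$ for every $D_k$.
\end{lemma}

\begin{proof}
Let $\Psi_D$ be the objective \eqref{eq:shm} when $D_k=D$. Its term for pool $k$ is $-G_k^*(B_k)$. This equals $-w_k^0B_k$ for $0\le B_k\le p_k^0D$, because such $B_k$ lie in $\partial G_k(w_k^0)$. Let $\Psi_\infty$ use this linear term for all $B_k$, and let $p_k^0\bar M$ be the value of $B_k$ at its least-norm maximizer.

The concave functions $\Psi_D$ and $\Psi_\infty$ agree on the relatively open set $O=\{B_k<p_k^0D\}$. Suppose the least-norm maximizer of one of them lies in $O$. It is then a local, hence global, maximizer of the other. The two convex sets of maximizers agree near this point, so it has least norm in both. Thus the selected matrix has $B_k<p_k^0D$ if and only if $\bar M<D$, and in that case $B_k=p_k^0\bar M$.
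\end{proof}

\begin{theorem}[Two-sided guarantees]\label{thm:two}
The two-sided mechanism needs no subsidy and leaves every pool on its curve. It is individually rational and Sybil-robust incentive compatible for the strategies of Section~\ref{sec:two}. There are final marginal prices $p^{\rm f}$ of the pools such that, under truthful reporting, every buyer is satisfied at $p^{\rm f}\vee p^0$ and every seller at $p^{\rm f}\wedge p^0$. No set of orders, in any combination of directions, gains in one asset without losing in another.
\end{theorem}

\begin{proof}
\emph{Settlement and prices.} Let $p$ and $z$ come from the buyers' run. If $M_k=D_k$, then $\widetilde C_{k,D_k}(z_k)=B_k\ge p_k^0D_k$, so $z_k\ge D_k$. The pool releases $z_k-D_k$ and receives $B_k-p_k^0D_k=C_k(z_k-D_k)$. The price $p_k^{\rm f}:=p_k\ge p_k^0$ is marginal at the resulting state.

If $M_k<D_k$, then $z_k=M_k$ and $p_k=p_k^0$. Suppose the sellers' run collected less than $M_k$ units of $X_k$. It would end inside its linear piece, at price $1/p_k^0$. At that price every eligible order sells its whole budget, for a total of $D_k>M_k$, a contradiction. So the run covers the linear piece, and the rest of its trade lies on the pool's curve. Let $p_k^{\rm f}\le p_k^0$ be the reciprocal of its equilibrium price.

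In both cases $p_k=p_k^{\rm f}\vee p_k^0$. Satisfaction follows from Theorem~\ref{thm:feasible} for orders that take part in a run. It is immediate for sell orders that are ineligible or filled at the spot price.

\emph{Incentives.} A buyer cannot change any $D_k$, so Theorem~\ref{thm:ic} applies to it. For sellers of $X_k$, we claim that step~2 always produces an outcome of the one-sided mechanism on the fixed pool $\widetilde C^{\rm rev}_{k,\bar M}$. If $D_k>\bar M$, this is Lemma~\ref{lem:spot}. If $D_k\le\bar M$, then full spending at the spot price is a spending equilibrium on that pool. Its gaps vanish for $s>0$, so it yields the fill at the spot price. Theorem~\ref{thm:ic} holds for every choice of equilibrium, so it covers sellers with $U<p_k^0$. A seller with $U\ge p_k^0$ obtains zero by reporting truthfully, and by Theorem~\ref{thm:feasible} it can never sell above $p_k^0$.

\emph{No risk-free profit.} By Theorem~\ref{thm:feasible}, every order's net trade has nonpositive value at the spot prices. So does any sum of such trades.
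\end{proof}

The only trades left undone are those that need a price better than spot, as in the two-asset guarantees for eligible bids. In particular, suppose each buyer wants a single asset and every trader strictly prefers to trade at the spot price. Then all traders are satisfied at $p^{\rm f}$ itself, and the argument of Fact~\ref{fact:sat} gives Pareto optimality.

\begin{remark}[Arbitrary portfolios and networks]
Without internal matching, the incentive guarantee extends to direct swaps in any network of two-asset pools, for traders with arbitrary portfolios and positive linear valuations. Run the one-sided mechanism once for each tendered asset, always from the initial reserves. If no trader can pay more of an asset than it held before the batch, its problem separates across the runs, and Theorem~\ref{thm:ic} applies to each. Two opposite trades leave a pool on or above its curve $\varphi$, since convexity gives $\varphi(x_0+a-b)\le\varphi(x_0+a)+\varphi(x_0-b)-\varphi(x_0)$. The excess can be burned. Efficiency then holds within each run only.
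\end{remark}

\appendix

\section{Fixed Supply as a Virtual Pool}

In a market with supply $c'$, the seller's utility is its revenue minus $r\cdot x$, where $x\le c'$ is the bundle sold. Pareto optimality refers to all allocations of this supply and all payments within the budgets.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Discard every order that violates the assumed bound. Put $\sigma=\alpha c$, and run the ray clinching mechanism on the virtual pools
\[
 C_k(z)=\begin{cases}
 r_kz,&0\le z\le\sigma_k,\\
 r_k\sigma_k\,e^{z/\sigma_k-1},&z>\sigma_k.
 \end{cases}
\]
The seller collects the payments and delivers the bundles $x_i$. These pools are admissible by Proposition~\ref{prop:pools}. Truthful orders are never discarded, so Theorem~\ref{thm:ic} gives the incentive properties.

\emph{Equilibrium guarantee.} Pool $k$ absorbs $\sigma_kp_k$ at a price $p_k>r_k$, any amount in $[0,\sigma_kr_k]$ at price $r_k$, and nothing below $r_k$. Hence the prices $p$ and the quantities $b_{ik}/p_k$ form a competitive equilibrium for supply $\sigma$ and reserve prices $r$. Bidder $i$ pays $|b_i|$, and $x_{ik}\ge b_{ik}/p_k$ by Theorem~\ref{thm:feasible}.

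\emph{Supply constraints.} If $p_k=r_k$, the gaps for good $k$ vanish for $s>0$, so $\sum_ix_{ik}=B_k/r_k\le\sigma_k$. Now let $p_k>r_k$, so that $B_k=\sigma_kp_k>0$.

In case~2, some order spends on good $k$, so $p_k\le Hr_k$. By Theorem~\ref{thm:feasible},
\[
 \sum_ix_{ik}\le z_k=\sigma_k\bigl(1+\ln(p_k/r_k)\bigr)\le c_k .
\]

In case~1, suppose $\eta_k^{\{i\}}(s)>0$. Then $e^{-s}p_k\ge r_k$. Since $\eta_k^N(s)\le\sigma_ke^{-s}p_k$, inequality \eqref{eq:drop} with $A=N$ gives
\[
 \sigma_kr_k(e^s-1)\le\sigma_kp_k(1-e^{-s})<b_{ik}\le\eps r_kc_k .
\]
So $e^s<1+\eps/(1-\eps)=1/\alpha$. As $\eta_k^{\{i\}}(s)\le b_{ik}$, formula \eqref{eq:x} yields $x_{ik}\le b_{ik}/(\alpha p_k)$. Summing over $i$ gives $\sum_ix_{ik}\le\sigma_k/\alpha=c_k$.

\emph{Pareto optimality.} Let $x=\sum_ix_i$. Put $c_k'=x_k$ if $p_k>r_k$, and $c_k'=c_k$ otherwise. In the first case $x_k\ge B_k/p_k=\sigma_k$, so $\alpha c\le c'\le c$. The bundle $x$ maximizes $(p-r)\cdot x'$ over $0\le x'\le c'$. Suppose a Pareto improvement sells $x'$. By \eqref{eq:sat}, it weakly raises $p\cdot x_i-y_i$ for every bidder. It also weakly raises the seller's utility, and one of these increases is strict. Adding them gives $(p-r)\cdot x'>(p-r)\cdot x$, a contradiction.
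\end{proof}

\end{document}
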